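\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem*{mainresult}{Main Result}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\hG}{\widehat{\Gamma}}
\newcommand{\ol}{\overline}
\newcommand{\QHS}{$\mathbb{Q}\mathrm{HS}^3$}
\DeclareMathOperator{\ch}{char}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\length}{length}

\subjclass[2020]{Primary 57M12, 11R23; Secondary 57K10}
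\keywords{Iwasawa theory, link, branched cover, $p$-adic power series, arithmetic topology}

\begin{document}

\title{A short proof of the Iwasawa-type formula for $\Zp^{\,d}$-covers of links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix a prime $p$ and an integer $d\geq 1$. Tateno and Ueki proved an asymptotic formula for the $p$-torsion of the first homology in a branched $\Zp^{\,d}$-cover consisting of rational homology 3-spheres. We give a short proof that quotes no growth theorem from Iwasawa theory. Splitting the cellular chain complex by characters turns the $p$-exponent into a sum of valuations of determinants, and the congruence $F(t)^p\equiv F(t^p)$ gives a first-order recurrence for such sums. The proof does not need their assumption that the link does not decompose, and it leaves no error term. Hence the analogue of Greenberg's polynomial conjecture holds for all these covers.
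\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}

Fix a prime number $p$. Iwasawa \cite{Iwasawa} determined the growth of the $p$-part of the class number in a $\Zp$-extension, and Cuoco--Monsky \cite{CM} and Monsky \cite{Monsky89} obtained asymptotic formulas for $\Zp^{\,d}$-extensions. In the analogy between knots and primes \cite{Morishita}, these extensions correspond to towers of covers of a 3-manifold branched along a link. Iwasawa's formula was carried over to such towers in \cite{HMM,KM,Ueki}, and the case of several variables was taken up by Tateno--Ueki \cite{TU}. The purpose of this paper is to prove their main theorem by an elementary argument.

For a finite abelian group $A$, let $e(A)$ be the exponent of $p$ in $|A|$. A \QHS{} is a closed connected orientable 3-manifold with finite $H_1$. The remaining terms are recalled in Section \ref{sec.back}.

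\begin{mainresult}[Theorem \ref{thm.main}]
Let $L$ be a link in a \QHS{} $M$, and let $(M_{p^n}\to M)_n$ be a $\Zp^{\,d}$-cover branched along $L$ in which every $M_{p^n}$ is a \QHS. Let $(X_{p^n}\to X)_n$ be its restriction to the exterior of $L$. Then $\cH=\varprojlim_n H_1(X_{p^n};\Zp)$ is a finitely generated torsion module over $\Lambda=\Zp[\![T_1,\ldots,T_d]\!]$, and there are $\mu_i,\lambda_i,\nu\in\Q$ such that
\begin{equation}\label{eq.main}
e(H_1(M_{p^n}))=(\mu p^n+\lambda n)p^{(d-1)n}
+\sum_{i=1}^{d-1}(\mu_ip^n+\lambda_in)p^{(d-1-i)n}+\nu
\end{equation}
for all large $n$, where $\mu,\lambda\in\Z_{\geq0}$ are the Iwasawa invariants of $\ch\cH$.
\end{mainresult}

This contains every assertion of \cite[Main Result 1]{TU}. That theorem assumes in addition that $L$ does not decompose, and it describes the terms after $(\mu p^n+\lambda n)p^{(d-1)n}$ as $\mu_1p^{(d-1)n}+O(np^{(d-2)n})$, with $\mu_1$ real in general and rational for $d=2$. (For $d=1$, their $\mu_1$ is our $\nu$.) An exact formula of the shape \eqref{eq.main} was conjectured by Greenberg for number fields \cite[Section 7]{CM}. Its analogue is treated over integral homology spheres in \cite[Main Result 5]{TU}, and is left open over rational homology spheres in \cite[Subsection 10.4]{TU}.

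The proof in \cite{TU} compares $H_1(M_{p^n})$ with $H_1(X_{p^n})$ through a lemma of Hartley--Murasugi, and compares $H_1(X_{p^n})$ with a quotient of $\cH$ through commutator calculus. It then checks a rank condition and applies the growth theorems for $\Lambda$-modules \cite[Theorem 4.13]{CM} and \cite[Theorem 3.12]{Monsky89}. We use none of these. Our proof has two steps.

Firstly, we split the chain complex of $M_{p^n}$ by the characters $\chi$ of the covering group and obtain
\[
e(H_1(M_{p^n}))=e(H_1(M))+dn+\sum_{\chi\neq1}q(\chi).
\]
Apart from finitely many $\chi$, the number $q(\chi)$ is the valuation at $\chi$ of one of finitely many ratios of power series, read off from Alexander matrices.

Secondly, we evaluate the sum $\Sigma_n(F)$ of the valuations of a power series $F$ at the characters of order dividing $p^n$. If $F$ is nonzero modulo $p$, then $F(t)^p$ and $F(t^p)$ have the same valuation outside a set of characters of lower dimension. So
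\[
p\,\Sigma_n(F)-p^d\,\Sigma_{n-1}(F)
\]
is known by induction on $d$, and it remains to solve a linear recurrence. Both steps are proved in full, from textbook facts on cellular homology, power series rings and cyclotomic fields.

Several of the ideas come from earlier work. The splitting by characters is due to Sakuma \cite{Sakuma} and Porti \cite{Porti}. Our Proposition \ref{prop.split} adapts Porti's proof of the Mayberry--Murasugi formula \cite{MM}, including his cancellation by Euler characteristics, to a rational homology sphere, with lengths of modules in place of Reidemeister torsion. The calculation with Alexander matrices is classical \cite{Fox,Turaev}. Sorting characters by their ramification and then summing valuations is the method of Wan \cite{Wan} for function fields, of \cite{TU} for integral homology spheres, and of Kataoka \cite{Kataoka} for graphs. These three papers quote the evaluation of $\Sigma_n(F)$, which is due to Monsky \cite[Theorem 5.6]{Monsky81}, with leading coefficients by Cuoco--Monsky \cite[Theorem 1.7]{CM}. The recurrence lets us prove it in about a page. We know of no source for the recurrence, but we have not compared it with the original proofs in \cite{Monsky81,CM} and claim no priority for it.

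Section \ref{sec.back} fixes the notation. Section \ref{sec.padic} treats power series, and Section \ref{sec.top} treats the homology of the covers. They are combined in Section \ref{sec.formula}. Section \ref{sec.ex} gives two examples.

\section{Backgrounds}\label{sec.back}

\subsection{Characters and Iwasawa invariants}
Let $v$ be the valuation of $\ol{\Q}_p$ with $v(p)=1$ and $v(0)=\infty$. Let $W(n)$ be the group of $p^n$-th roots of unity in $\ol{\Q}_p$, and put $W=\bigcup_nW(n)$. If $\zeta$ has order $p^n>1$, then $\zeta-1$ is a uniformizer of $\Zp[W(n)]$ and $v(\zeta-1)=1/(p^{n-1}(p-1))$. The letter $\cO$ always denotes one of the rings $\Zp[W(r)]$, and $\varpi$ a uniformizer of it. Its residue field is $\F_p$.

Let $\Gamma\cong\Zp^{\,d}$ be written multiplicatively, and put $\Lambda=\Zp[\![\Gamma]\!]$. Any basis $t_1,\ldots,t_d$ of $\Gamma$ identifies $\cO[\![\Gamma]\!]$ with $\cO[\![T_1,\ldots,T_d]\!]$, where $T_i=t_i-1$. Let $\hG\cong W^d$ be the group of characters $\Gamma\to W$ of finite order, and let $\hG(n)$ consist of those of order dividing $p^n$. For $F\in\cO[\![\Gamma]\!]$, we write $F(\chi)$ for its value at $T_i=\chi(t_i)-1$, and $\ol F$ for its reduction in the factorial ring $\F_p[\![\Gamma]\!]$. Each $\sigma\in\Gamma\setminus\Gamma^p$ belongs to a basis, so $\sigma-1$ is a prime element of $\F_p[\![\Gamma]\!]$.

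\begin{definition}[{\cite[Section 1]{CM}}]
Write $0\neq F\in\cO[\![\Gamma]\!]$ as $F=\alpha F_0$ with $\alpha\in\cO$ and $\ol{F_0}\neq0$. Put $\mu(F)=v(\alpha)$. Let $\lambda(F)$ be the number of prime factors of $\ol{F_0}$, counted with multiplicity, that are associate to some $\sigma-1$ with $\sigma\in\Gamma\setminus\Gamma^p$.
\end{definition}

Both invariants are additive on products, and they lie in $\Z_{\geq0}$ if $F\in\Lambda$.

The characteristic element of a finitely generated torsion $\Lambda$-module $A$ is $\ch A=\prod_{(f)}f^{\length A_{(f)}}$, where $(f)$ runs over the primes of height one. It is defined up to units, and $\doteq$ denotes equality up to units. Localizing shows that $\ch$ is multiplicative in exact sequences, and that $\ch(\coker B)\doteq\det B$ for a square matrix $B$ with $\det B\neq0$. For the trivial module, $\ch\Zp\doteq T_1$ if $d=1$, and $\ch\Zp\doteq1$ if $d\geq2$.

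\subsection{Branched $\Zp^{\,d}$-covers}\label{ss.covers}
Let $L=K_1\sqcup\cdots\sqcup K_c$ be a link in a \QHS{} $M$. Let $V_i$ be a tubular neighborhood of $K_i$ and $X$ the exterior of $L$. Let $d\geq1$, and let $\tau:\pi_1(X)\to\Gamma$ be a homomorphism with dense image. Its reduction modulo $\Gamma^{p^n}$ defines a cover $X_{p^n}\to X$, whose Fox completion is $M_{p^n}\to M$. Let $m_i\in\Gamma$ be the image of a meridian of $K_i$. The tower is \emph{branched along $L$} if $m_i\neq1$ for all $i$ (see Remark \ref{rem.branched}). Note that $c\geq1$, because $H_1(M)$ is finite.

\section{$p$-adic preparations}\label{sec.padic}

In this section we also allow $d=0$, as the start of two inductions.

\subsection{Thin sets}
\begin{definition}
A \emph{flat} is a subset of $\hG$ defined by finitely many equations $\chi(\sigma)=\xi$ with $\sigma\in\Gamma$ and $\xi\in W$. A \emph{thin set} is a finite union of flats different from $\hG$.
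\end{definition}

The intersection of a thin set with a flat is thin, and finite sets are thin if $d\geq1$. A nonempty flat other than $\hG$ consists of the characters with a prescribed restriction to a nontrivial closed subgroup of $\Gamma$. For a suitable basis and some $k<d$, this subgroup is topologically generated by nontrivial powers of $t_{k+1},\ldots,t_d$. The flat is therefore a finite disjoint union of sets
\begin{equation}\label{eq.Y}
Y=\{\chi\mid\chi(t_j)=\xi_j\text{ for }k<j\leq d\},\qquad k<d.
\end{equation}
By inclusion--exclusion, \emph{the indicator function of a thin set is an integral linear combination of indicator functions of sets \eqref{eq.Y}}, taken for various bases. In particular, a thin set has $O(p^{(d-1)n})$ elements in $\hG(n)$, so it is not all of $\hG$.

The next lemma, and the use of compactness in its proof, go back to Monsky \cite{Monsky81}; see also Serban \cite{Serban}.

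\begin{lem}\label{lem.small}
Let $F\in\cO[\![\Gamma]\!]$ with $\ol F\neq0$, and let $\varepsilon>0$. Then $v(F(\chi))<\varepsilon$ for all $\chi$ outside a thin set.
\end{lem}

\begin{proof}
We use induction on $d$. If $d=0$, then $F$ is a unit. Let $d\geq1$, fix a basis, and write $F=\sum_{i\geq0}F_iT_1^i$ with $F_i\in\cO[\![T_2,\ldots,T_d]\!]$. This ring is Noetherian, so for some $s\geq1$ every $F_i$ lies in the ideal $(F_0,\ldots,F_{p^s-1})$. We first treat the characters satisfying
\begin{equation}\label{eq.cone}
\chi(t_2),\ldots,\chi(t_d)\in\langle\zeta^{p^s}\rangle,\qquad\text{where }\zeta=\chi(t_1).
\end{equation}
Put $a_i=F_i(\chi)$ and $\delta=v(\zeta-1)$. Discarding finitely many of these characters, we may assume that $\zeta^{p^s}\neq1$, that $\cO\subset\Zp[\zeta^{p^s}]$, and that $p^s\delta<\varepsilon/2$. Some $\ol{F_i}$ is nonzero, so by induction $\min_iv(a_i)<\varepsilon/2$ after we discard a further thin set.

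Let $h$ be the first index at which this minimum is attained. Then $h<p^s$ by the choice of $s$. All the $a_i$ lie in $\Zp[\zeta^{p^s}]$, whose uniformizer has valuation $p^s\delta$. Hence $v(a_i)\geq v(a_h)+p^s\delta$ for $i<h$. It follows that the term with $i=h$ is the unique term of least valuation in $F(\chi)=\sum_ia_i(\zeta-1)^i$, and so
\[
v(F(\chi))=v(a_h)+h\delta<\varepsilon.
\]

It remains to cover $\hG$ by finitely many sets \eqref{eq.cone}. The surjective $\Zp$-linear maps $u:\Gamma\to\Zp$ form the compact space $\Zp^{\,d}\setminus p\Zp^{\,d}$. Each basis, with its $s$, defines the open subset on which $u(t_2),\ldots,u(t_d)\in p^s\Zp$. Every $u$ kills $t_2,\ldots,t_d$ for some basis, so finitely many of these subsets cover the space. Every character has the form $\sigma\mapsto\xi^{u(\sigma)}$ with $\xi\in W$ and $u$ surjective. If $u$ lies in the subset attached to a basis, then $u(t_1)$ is a unit, and \eqref{eq.cone} holds for that basis.
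\end{proof}

\subsection{The Frobenius recurrence}
For $F\in\cO[\![\Gamma]\!]$ and $Z\subset\hG$, put
\[
\Sigma_n(F;Z)=\sum_{\chi\in Z\cap\hG(n),\ F(\chi)\neq0}v(F(\chi)),
\qquad \Sigma_n(F)=\Sigma_n(F;\hG).
\]
Let $\cP_k$ be the space of rational sequences that agree, for large $n$, with a $\Q$-linear combination of
\[
p^{jn}\quad(0\leq j\leq k)\qquad\text{and}\qquad np^{jn}\quad(0\leq j<k).
\]
Let $\cP_k^\circ$ be the subspace in which the term $p^{kn}$ does not occur. Thus $\cP_{k-1}\subset\cP_k^\circ\subset\cP_k$.

\begin{theorem}[{cf.\ \cite[Theorem 5.6]{Monsky81}, \cite[Theorem 1.7]{CM}}]\label{thm.sum}
Let $0\neq F\in\cO[\![\Gamma]\!]$.

{\rm (1)} If $Z$ is thin, then $\Sigma_n(F;Z)$ lies in $\cP_{d-1}$. It lies in $\cP_{d-1}^\circ$ if $\mu(F)=\lambda(F)=0$.

{\rm (2)} We have $\Sigma_n(F)\equiv\mu(F)p^{dn}+\lambda(F)np^{(d-1)n}\pmod{\cP_{d-1}}$.
\end{theorem}

\begin{proof}
We use induction on $d$, for all $\cO$ at once. The case $d=0$ is trivial, so let $d\geq1$.

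(1) We may replace $Z$ by a set $Y$ as in \eqref{eq.Y}. Substituting $T_j=\xi_j-1$ for $j>k$ gives a series $F_Y$ in $k$ variables over a larger $\cO$, and $\Sigma_n(F;Y)=\Sigma_n(F_Y)$ for large $n$. This is zero if $F_Y=0$, and otherwise lies in $\cP_k$ by (2) in $k$ variables. For the second assertion, only $k=d-1$ needs attention. If $\mu(F)=\lambda(F)=0$, then $T_d\nmid\ol F$, so $\ol{F_Y}=\ol F(T_1,\ldots,T_{d-1},0)\neq0$. Hence the coefficient $\mu(F_Y)$ of $p^{(d-1)n}$ vanishes.

(2) Suppose first that $\mu(F)=\lambda(F)=0$. Let $F^*$ be obtained from $F$ by the substitution $T_i\mapsto(1+T_i)^p-1$. Then
\[
F^*(\chi)=F(\chi^p)\qquad\text{and}\qquad F^*\equiv F^p\pmod\varpi,
\]
the latter because the residue field is $\F_p$. In particular, $F^p$ and $F^*$ both have $\mu=\lambda=0$. By Lemma \ref{lem.small}, outside a thin set $Z$ we have $v(F^p(\chi))<v(\varpi)$, and therefore $v(F^p(\chi))=v(F^*(\chi))$. The map $\chi\mapsto\chi^p$ from $\hG(n)$ onto $\hG(n-1)$ is $p^d$-to-one. Hence, by (1),
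\[
p\,\Sigma_n(F)-p^d\,\Sigma_{n-1}(F)=\Sigma_n(F^p)-\Sigma_n(F^*)
=\Sigma_n(F^p;Z)-\Sigma_n(F^*;Z)\in\cP_{d-1}^\circ.
\]
The operator $(x_n)\mapsto(px_n-p^dx_{n-1})$ acts on the span of $p^{jn}$ and $np^{jn}$ by a triangular matrix with diagonal entries $p-p^{d-j}$. It is thus invertible there for $j\leq d-2$. So there is $(x_n)\in\cP_{d-1}^\circ$ such that the rational numbers $y_n=\Sigma_n(F)-x_n$ satisfy $y_n=p^{d-1}y_{n-1}$ for large $n$. This shows that $\Sigma_n(F)\in\cP_{d-1}$.

For general $F$, we factor the reduction, as in \cite{CM}. Write $F=\alpha F_0$ with
\[
F_0\equiv F_1\prod_{j=1}^{\lambda(F)}(\sigma_j-1)\pmod\varpi,
\qquad\sigma_j\in\Gamma\setminus\Gamma^p,\quad\mu(F_1)=\lambda(F_1)=0.
\]
By Lemma \ref{lem.small}, the two sides have the same finite valuation outside a thin set. So (1) gives
\[
\Sigma_n(F)\equiv\Sigma_n(\alpha)+\Sigma_n(F_1)+\sum_j\Sigma_n(\sigma_j-1)\pmod{\cP_{d-1}}.
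\]
Here $\Sigma_n(\alpha)=\mu(F)p^{dn}$, and $\Sigma_n(F_1)\in\cP_{d-1}$ by the first case. Finally $\Sigma_n(\sigma_j-1)=np^{(d-1)n}$, since $\chi(\sigma_j)$ takes each value in $W(n)$ exactly $p^{(d-1)n}$ times and $\prod_{1\neq\zeta\in W(n)}(1-\zeta)=p^n$.
\end{proof}

\section{Homology of branched $(\Z/p^n\Z)^d$-covers}\label{sec.top}

We return to a tower branched along $L$, as in Subsection \ref{ss.covers}, and assume that every $M_{p^n}$ is a \QHS.

\subsection{Splitting by characters}
For a bounded complex $C$ of finitely generated $\cO$-modules with finite homology, put
\[
q(C)=v(\varpi)\sum_k(-1)^{k+1}\length_{\cO}H_k(C).
\]
This number is additive in short exact sequences and does not change when $\cO$ is enlarged. If the $C_k$ are finite, they may replace the $H_k(C)$ in the sum. A square matrix $B$, viewed as a complex in degrees $k+1$ and $k$, has finite homology if and only if $\det B\neq0$, and then $q=(-1)^{k+1}v(\det B)$.

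For $S\subset\{1,\ldots,c\}$ and $\chi\in\hG$, put
\[
E_S=X\cup\bigcup_{i\in S}V_i,\qquad S(\chi)=\{i\mid\chi(m_i)=1\}.
\]
Then $\chi\circ\tau$ factors through $\pi_1(E_{S(\chi)})$. Let $C(\chi)$ be the cellular chain complex of $E_{S(\chi)}$ with coefficients in $\cO$ twisted by this character, where $\cO$ contains the values of $\chi$. We abbreviate $q(C(\chi))$ to $q(\chi)$.

\begin{prop}\label{prop.split}
For every $\chi\neq1$, the complex $C(\chi)$ has finite homology. For every $n$, we have
\[
e(H_1(M_{p^n}))=e(H_1(M))+dn+\sum_{1\neq\chi\in\hG(n)}q(\chi).
\]
\end{prop}

\begin{proof}
Put $G=\Gamma/\Gamma^{p^n}$ and $\cO=\Zp[W(n)]$. Triangulate $X$ so that each $\partial V_i$ contains a meridian as a subcomplex. Extend this to a cell structure on $M$ by adding a meridian disc and a 3-cell for each $V_i$. The components of the preimages of the open cells, with the pulled-back orientations, form a cell structure on $M_{p^n}$. Choosing a cell $\tilde b$ above each cell $b$ of $M$, we get
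\[
C:=C_*(M_{p^n};\cO)=\bigoplus_b\cO[G/I_b]\,\tilde b,
\]
where $I_b=1$ for the cells of $X$, and $I_b=\langle m_i\rangle\subset G$ for the two cells added for $V_i$.

For $\chi\in\hG(n)$, let $C^\chi$ be the subcomplex of elements on which $G$ acts through $\chi$. It has the basis $\sum_{g\in G/I_b}\chi(g)^{-1}g\tilde b$, where $b$ runs over the cells with $\chi(I_b)=1$. These are the cells of $E_{S(\chi)}$. We claim that
\[
C^\chi\cong C(\chi).
\]
Indeed, let $N\subset G$ be the kernel of $\chi$. The part $E'$ of $M_{p^n}/N$ above $E_{S(\chi)}$ is the unbranched cover defined by $\chi$. The transfer, which sends a cell of $E'$ to the sum of the cells above it, is a chain map, because the boundary of the full preimage of a cell is the full preimage of its boundary. It identifies the $\chi$-eigencomplex of $C_*(E';\cO)$ with $C^\chi$. Since $C_*(E';\cO)$ is free over $\cO[G/N]$, multiplication by $\sum_{g\in G/N}\chi(g)^{-1}g$ identifies its $\chi$-coinvariants $C(\chi)$ with that eigencomplex. This proves the claim.

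Put $Q=C/\bigoplus_\chi C^\chi$, and consider the exact sequence
\begin{equation}\label{eq.ses}
0\to\bigoplus_{\chi\neq1}C^\chi\to C/C^1\to Q\to0.
\end{equation}
The complex $Q$ is killed by $|G|$. As a graded module, it has one finite summand for each cell $b$, and this summand depends only on $I_b$. The Euler characteristic of $X$ is zero, and the two cells added for $V_i$ have the same $I_b$ and dimensions $2$ and $3$. Hence $q(Q)=0$.

The inclusion $C_*(M;\cO)\cong C^1\to C$ is the transfer. It is an isomorphism on $H_3$ and is multiplication by $p^{dn}$ on $H_0\cong\cO$. Both manifolds have $H_2=0$ and finite $H_1$. By the long exact sequence, $C/C^1$ has finite homology and
\[
q(C/C^1)=e(H_1(M_{p^n}))-e(H_1(M))-dn.
\]
Both assertions now follow from \eqref{eq.ses}.
\end{proof}

\subsection{Alexander matrices}
Let $S\neq\{1,\ldots,c\}$. Then $E_S$ has nonempty boundary and Euler characteristic zero. So it is homotopy equivalent to a 2-complex with one vertex, edges $x_0,\ldots,x_r$, and $r$ faces, for some $r\geq0$ depending on $S$. Lift the $x_j$ and the entries of the Fox matrix along the surjections $\pi_1(X)\to\pi_1(E_S)$ and $\Z[\pi_1(X)]\to\Z[\pi_1(E_S)]$, and apply $\tau$. This gives elements $\gamma_{S,j}\in\Gamma$ and an $r\times(r+1)$ matrix $A_S$ over $\Lambda$. Whenever $S(\chi)=S$, the homology of $C(\chi)$ is that of
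\begin{equation}\label{eq.fox}
\cO^r\xrightarrow{\ A_S(\chi)\ }\cO^{r+1}\xrightarrow{\ (\chi(\gamma_{S,j})-1)_j\ }\cO.
\end{equation}
Such a $\chi$ is nontrivial on $\pi_1(E_S)$, so $\chi(\gamma_{S,j})\neq1$ for some $j$. Let $A_{S,j}$ be $A_S$ without the column of $x_j$, and put $D_{S,j}=\det A_{S,j}\in\Lambda$.

\begin{lem}\label{lem.det}
If $S(\chi)=S$ and $\chi(\gamma_{S,j})\neq1$, then $D_{S,j}(\chi)\neq0$ and
\[
q(\chi)=v(D_{S,j}(\chi))-v(\chi(\gamma_{S,j})-1).
\]
\end{lem}

\begin{proof}
The vertex and the edge $x_j$ span a subcomplex of \eqref{eq.fox} with finite homology and $q=-v(\chi(\gamma_{S,j})-1)$. The quotient is the square matrix $A_{S,j}(\chi)$ in degrees $2$ and $1$. It has finite homology by Proposition \ref{prop.split}, and the additivity of $q$ gives the formula.
\end{proof}

For $S=\emptyset$ we have $E_S=X$, so the $\gamma_{\emptyset,j}$ generate $\Gamma$ topologically. Number the edges so that $\gamma:=\gamma_{\emptyset,0}\notin\Gamma^p$, and put $D:=D_{\emptyset,0}$. Since all $m_i\neq1$, the set
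\[
Z_0=\{\chi\mid\chi(\gamma)=1\}\cup\bigcup_{i=1}^c\{\chi\mid\chi(m_i)=1\}
\]
is thin. Lemma \ref{lem.det} applies with $(S,j)=(\emptyset,0)$ to every $\chi\notin Z_0$. In particular, $D\neq0$.

\begin{lem}\label{lem.char}
The $\Lambda$-module $\cH$ is finitely generated and torsion. We have $\ch\cH\doteq D$ if $d=1$, and $(\gamma-1)\ch\cH\doteq D$ if $d\geq2$.
\end{lem}

\begin{proof}
The $\Zp$-chain complexes of the covers of the 2-complex for $X$ have the inverse limit $\Lambda^r\xrightarrow{A_\emptyset}\Lambda^{r+1}\to\Lambda$. Inverse limits of compact modules are exact, so this complex has $H_1=\cH$ and $H_0=\Zp$. The vertex and $x_0$ span the subcomplex $\Lambda\xrightarrow{\gamma-1}\Lambda$, which yields the exact sequence
\[
0\to\cH\to\coker A_{\emptyset,0}\to\Lambda/(\gamma-1)\to\Zp\to0.
\]
As $D\neq0$, all terms are finitely generated and torsion, and $(\gamma-1)\ch\cH\doteq D\ch\Zp$.
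\end{proof}

\section{The Iwasawa-type formula}\label{sec.formula}

\begin{theorem}\label{thm.main}
Let $(M_{p^n}\to M)_n$ be a $\Zp^{\,d}$-cover of a \QHS{} branched along a link $L$, and suppose that every $M_{p^n}$ is a \QHS. Then $\cH$ is a finitely generated torsion $\Lambda$-module, and
\[
e(H_1(M_{p^n}))\equiv\mu(\ch\cH)\,p^{dn}+\lambda(\ch\cH)\,np^{(d-1)n}\pmod{\cP_{d-1}}.
\]
Equivalently, \eqref{eq.main} holds for all large $n$.
\end{theorem}

\begin{proof}
We first show that the characters in $Z_0$ contribute an element of $\cP_{d-1}$ to the sum in Proposition \ref{prop.split}. If $S(\chi)=\{1,\ldots,c\}$, then $\chi\circ\tau$ factors through the finite group $H_1(M)$. There are finitely many such $\chi$, so their contribution is eventually a rational constant. Sort the other $\chi\in Z_0$ into finitely many classes $Z_{S,j}$, according to $S=S(\chi)$ and the least $j$ with $\chi(\gamma_{S,j})\neq1$. By Lemma \ref{lem.det}, a nonempty class contributes
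\[
\Sigma_n(D_{S,j};Z_{S,j})-\Sigma_n(\gamma_{S,j}-1;Z_{S,j}).
\]
Each class is cut out of $Z_0$ by finitely many conditions $\chi(\sigma)=1$ or $\chi(\sigma)\neq1$. It thus has the form $Z\setminus Z'$ with $Z'\subset Z$ both thin, and its contribution lies in $\cP_{d-1}$ by Theorem \ref{thm.sum} (1).

Outside $Z_0$ we have $q(\chi)=v(D(\chi))-v(\chi(\gamma)-1)$. Hence Proposition \ref{prop.split} and the two parts of Theorem \ref{thm.sum} give, modulo $\cP_{d-1}$,
\begin{align*}
e(H_1(M_{p^n}))&\equiv\Sigma_n(D)-\Sigma_n(\gamma-1)+dn\\
&\equiv\mu(D)p^{dn}+(\lambda(D)-1)np^{(d-1)n}+dn.
\end{align*}
Now apply Lemma \ref{lem.char}. In all cases $\mu(D)=\mu(\ch\cH)$. If $d\geq2$, then $dn\in\cP_{d-1}$ and $\lambda(D)-1=\lambda(\ch\cH)$. If $d=1$, then the last two terms add up to $\lambda(D)n=\lambda(\ch\cH)n$.
\end{proof}

\begin{remark}\label{rem.decompose}
If $L$ does not decompose, then the preimage of $\partial V_1$ in $M_p$ is connected. So $\pi_1(\partial V_1)\cong\Z^2$ maps onto $(\Z/p\Z)^d$, and $d\leq2$. Removing that assumption is therefore what makes the formula applicable when $d\geq3$.
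\end{remark}

\begin{remark}\label{rem.branched}
If some $m_i$ equals $1$, then $K_i$ may be deleted without changing the $M_{p^n}$, so a formula of the shape \eqref{eq.main} still holds. To identify $\lambda$, however, $\cH$ must be formed from the true branch link, here as in \cite{TU}. For example, take the Hopf link with $d=1$, $m_1=t_1$ and $m_2=1$. Neither component decomposes and every $M_{p^n}$ is $S^3$, but the exterior of the whole link gives $\cH\cong\Lambda/(T_1)$.
\end{remark}

\section{Examples}\label{sec.ex}

\begin{example}[Twisted Whitehead links]
Let $L\subset S^3$ be the twisted Whitehead link with Alexander polynomial $\Delta_L=p^\kappa(t_1-1)(t_2-1)$, and take $d=2$ and $m_i=t_i$. By \cite{Fox}, $D_{\emptyset,j}\doteq(\gamma_{\emptyset,j}-1)\Delta_L$. Put $\zeta_i=\chi(t_i)$. If both $\zeta_i\neq1$, then $q(\chi)=\kappa+v(\zeta_1-1)+v(\zeta_2-1)$. If exactly one $\zeta_i\neq1$, then $E_{S(\chi)}$ is a solid torus and $q(\chi)=-v(\zeta_i-1)$. Proposition \ref{prop.split} gives
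\begin{align*}
e(H_1(M_{p^n}))&=2n+\kappa(p^n-1)^2+2n(p^n-1)-2n\\
&=(\kappa p^n+2n-2\kappa)p^n-2n+\kappa,
\end{align*}
in agreement with \cite[Subsection 13.1]{TU}.
\end{example}

\begin{example}[A tower with $d=3$]
Let $p\geq7$ and $L=6^3_1\subset S^3$, and take $m_i=t_i$. The nonempty proper sublinks are unknots and Hopf links, and $\Delta_L=xy+yz+zx-x-y-z$ (see the table in \cite[Subsection 13.4]{TU}). By \cite[Theorem 1.1]{Porti}, every layer is a \QHS{} provided that $\Delta_L$ has no zero in $(W\setminus\{1\})^3$. A nontrivial integral linear relation among distinct elements of $W$ has at least $p$ terms. So at such a zero the six terms would cancel in pairs, forcing $xy=z$ and $yz=x$. Then $y^2=1$, which is impossible.

Now place $L$ in a ball in the lens space $L(p,1)$. The $n$-th layer acquires $p^{3n}$ connected summands $L(p,1)$, so it remains a \QHS, and $\mu$ increases by one. Theorem \ref{thm.main} applies to this tower, although its base is not an integral homology sphere and its link decomposes.
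\end{example}

\end{document}
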